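\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem{Example}{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\q{{\mathfrak q}}
\def\Gal{{\rm Gal}}
\def\Cl{{\rm Cl}}
\def\V{{\rm V}}

\begin{document}

\title{On Leopoldt's conjecture in infinite class field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $k$ a number field not containing $\mu_p$. We construct a finite extension $K/k$ and an infinite unramified pro-$p$ extension $L/K$ such that all number fields between $k$ and $L$ have the same Leopoldt defect at $p$. In particular, if Leopoldt's conjecture holds for $k$, then it holds in an infinite tower of bounded root discriminant above $k$. No $p$-rationality assumption is needed. For suitable $k$, and hence for every odd $p$, one can take for $L$ the whole Hilbert $p$-class field tower of $K$.
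\end{abstract}

\maketitle

Fix a prime $p$. For a number field $F$ with unit group $E_F$, consider the map
$$\lambda_F: E_F\otimes\Z_p\longrightarrow \prod_{w|p}\widehat U_w$$
to the pro-$p$ completions of the local unit groups. The $\Z_p$-rank $\delta(F)$ of its kernel is the \emph{Leopoldt defect}, and Leopoldt's conjecture predicts that $\delta(F)=0$. If $k\subset F$, then $\delta(k)\leq\delta(F)$.

\medskip

Brumer \cite{Br} proved the conjecture for abelian extensions of $\Q$ and of imaginary quadratic fields. For general $F$, transcendence theory gives Waldschmidt's bound \cite{Wa}: $\delta(F)$ is at most half the rank of $E_F$. In an infinite $p$-class field tower the Galois groups have unbounded derived length, and this bound grows linearly with the degree. We consider the following problem.

\smallskip
\emph{Above a given number field, is there an infinite class field tower in which the Leopoldt defect does not grow?}
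\smallskip

The closest earlier results are the going-up theorems of Miki \cite{Mi}, Gras--Jaulent \cite{GJ} and Movahhedi--Nguyen Quang Do \cite{MN}. Recall that $k$ is \emph{$p$-rational} when the Galois group of its maximal pro-$p$ extension unramified outside $p$ is free. This implies $\delta(k)=0$, and it is inherited by $p$-extensions with ``primitive'' ramification. Behind this is the vanishing of a Kummer group, denoted $\V(k)$ below, whose dimension bounds $\delta(k)$. But $\V(k)$ may be nonzero even when $k$ is abelian, as for $k=\Q(\zeta_8)$ and $p=13$. We show that one can keep $\V$ \emph{constant} along an infinite tower without requiring it to vanish.

\begin{Theorem}\label{main}
Let $p$ be odd and let $k$ be a number field with $\mu_p\not\subset k$. There are infinitely many finite extensions $K/k$ having an infinite, everywhere unramified, Galois pro-$p$ extension $L/K$ such that
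$$\delta(F)=\delta(k)\quad\text{for every number field $F$ with $k\subset F\subset L$.}$$
Suppose moreover that $k$ has a complex place, that $p\nmid |\Cl_k|$, and that $\mu_p\not\subset k_v$ for all $v|p$. Then $L$ can be taken to be the Hilbert $p$-class field tower of $K$.
\end{Theorem}

With Brumer's theorem, and with $k=\Q(\sqrt{-1})$ for the second assertion, this gives:

\begin{Corollary}\label{coro}
Let $p$ be odd. Every abelian number field not containing $\mu_p$ lies in an infinite tower of bounded root discriminant all of whose members satisfy Leopoldt's conjecture at $p$. There are infinite Hilbert $p$-class field towers all of whose layers satisfy it.
\end{Corollary}

When $k$ is $p$-rational and has a complex place, Theorem \ref{main} can be deduced from the going-up theorems and the Golod--Shafarevich inequality, although we know of no place where this is recorded. The main work concerns $\V(k)\neq0$.

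\medskip

The towers of Theorem \ref{main} are never totally real. For totally real towers we obtain a weaker statement, in which Waldschmidt's factor $1/2$ becomes arbitrarily small.

\begin{Theorem}\label{real}
Let $p$ be odd, $k$ totally real and $\varepsilon>0$. There are a totally real finite extension $K/k$ and an infinite unramified Galois pro-$p$ extension $L/K$ such that $\delta(F)\leq\varepsilon[F:\Q]$ for every number field $F$ with $K\subset F\subset L$.
\end{Theorem}

\begin{Remark}
We do not treat fields containing $\mu_p$, so $p=2$ is excluded. Nor do we prove anything about $\delta(k)$ itself, or about a class field tower given in advance.
\end{Remark}

\begin{Remark}
The proof reduces stability in the whole tower to a first-order condition, as in Fukuda's lemma for $\Z_p$-extensions \cite{Fu}. Enlarging the base field while keeping an invariant fixed is a device of Ozaki \cite{Oz}; see also \cite{HMR2}. Our ramified primes split in one governing field and have prescribed Frobenius in a larger one. Primes of this kind are used in \cite{HMR1}, where the larger field is generated by $p^2$th roots of units. Here it is a compositum of Heisenberg extensions, and the cocycle (\ref{cocycle}) is of the type that defines R\'edei symbols and Cassels--Tate pairings; see \cite{MS}.
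\end{Remark}

\medskip

{\bf Notations}

$-$ From now on $p$ is odd, and $d_pA=\dim_{\fq_p}A/pA$. All primes are finite. Archimedean places split in every Galois $p$-extension.

$-$ For a number field $K$, the signature is $(r_1,r_2)$ and the absolute Galois group is $G_K$. For a prime $v$, we write $I_v\subset D_v\subset G_K$ for inertia and decomposition groups, $U_v$ for the units of $K_v$, and $\mu(K_v)$ for its roots of unity of $p$-power order.

$-$ If $T$ is a finite set of primes, $E_T$ and $\Cl_T$ are the $T$-unit group and the $T$-class group. For $F/K$ finite, $T_F$ is the set of primes of $F$ above $T$.

$-$ A \emph{character} is a continuous homomorphism $G_K\to\fq_p$. It is \emph{split} at $v$ if it vanishes on $D_v$. Through local reciprocity we also evaluate it on $K_v^\times$.

$-$ Let $S$ be a finite set of primes of $K$ not dividing $p$, and let $F/K$ be finite. Then $\V^S(F)$ is the group of $x\in F^\times/F^{\times p}$ such that
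$$w(x)\equiv0 \pmod p\ \text{ for all } w\notin S_F,\qquad x\in\mu(F_w)F_w^{\times p}\ \text{ for all } w|p.$$
We put $\V(F)=\V^\emptyset(F)$.

$-$ $\Psi(K)$ is the space of characters that are unramified outside $p$ and vanish on $\mu(K_v)$ for all $v|p$.

\section{Preliminaries}

Throughout this section, $K$ is a number field with $\mu_p\not\subset K$. As $[K(\mu_p):K]$ is prime to $p$, no $p$-extension of $K$ contains $\mu_p$. The same remark applies to local fields.

\subsection{The Kummer group and the Leopoldt defect}

We begin with a variant of Shafarevich's rank formula.

\begin{lemm}\label{dim}
One has $\dim\Psi(K)=r_2+1+\dim\V(K)$.
\end{lemm}

\begin{proof}
Let $\V_0\subset K^\times/K^{\times p}$ consist of the classes whose valuations are all divisible by $p$. It is an extension of $\Cl_K[p]$ by $E_K/E_K^p$, so it has dimension $r_1+r_2-1+d_p\Cl_K$. If $J$ is the id\`ele group, the dual of $\Psi(K)$ is the quotient of $J$ by $K^\times J^p\prod_{v\nmid p}U_v\prod_{v|p}\mu(K_v)$. This yields an exact sequence
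$$0\to\V(K)\to\V_0\to\bigoplus_{v|p}U_v/\mu(K_v)U_v^p\to\Psi(K)^\vee\to\Cl_K/p\to0.$$
The direct sum has dimension $r_1+2r_2$, and the formula follows.
\end{proof}

\begin{lemm}\label{descent}
Let $S$ be prime to $p$, and let $F/K$ be a finite Galois $p$-extension with group $G$, unramified outside $S$. Assume that every $v|p$ with $\mu_p\subset K_v$ splits completely in $F$.
\begin{enumerate}
\item[$(i)$] If $w|v|p$, then $K_v^\times\cap\mu(F_w)F_w^{\times p}=\mu(K_v)K_v^{\times p}$.
\item[$(ii)$] The natural map $\V^S(K)\to\V^S(F)^G$ is an isomorphism.
\end{enumerate}
\end{lemm}

\begin{proof}
$(i)$ Either $F_w=K_v$ or $\mu(F_w)=1$. In the second case $K_v^\times/K_v^{\times p}\to F_w^\times/F_w^{\times p}$ is injective, by inflation-restriction.

$(ii)$ Since $\mu_p\not\subset F$, inflation-restriction gives $K^\times/K^{\times p}\simeq(F^\times/F^{\times p})^G$. The conditions on valuations correspond because $F/K$ is unramified outside $S$. The conditions above $p$ correspond by $(i)$.
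\end{proof}

\begin{lemm}\label{defect}
If $\mu_p\not\subset F$, then $\delta(F)\leq\dim\V(F)$. If in addition $F/K$ is Galois and $\Gal(F/K)$ acts trivially on $\V(F)$, then $\delta(F)=\delta(K)$.
\end{lemm}

\begin{proof}
Let $Z$ be the inverse image under $\lambda_F$ of the torsion subgroup $\prod_{w|p}\mu(F_w)$. It is a direct summand of rank $\delta(F)$ of the free $\Z_p$-module $E_F\otimes\Z_p$. So $Z/Z^p$ embeds in $E_F/E_F^p\subset F^\times/F^{\times p}$, and its image lies in $\V(F)$. This gives the inequality.

Under the second hypothesis, $G=\Gal(F/K)$ acts trivially on $Z/Z^p$. For odd $p$, the kernel of ${\rm GL}_n(\Z_p)\to{\rm GL}_n(\fq_p)$ is torsion-free, so $G$ acts trivially on $Z$. Therefore $\ker\lambda_F\subset(E_F\otimes\Z_p)^G=E_K\otimes\Z_p$, and $\ker\lambda_F=\ker\lambda_K$.
\end{proof}

\subsection{Characters ramified at one prime}

\begin{defi}
Let $T$ be a finite set of primes of $K$. The pair $(K,T)$ is \emph{admissible} if $\mu_p\not\subset K$, if $p\nmid|\Cl_T|$, and if $T$ contains every $v|p$ with $\mu_p\subset K_v$.
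\end{defi}

Any sufficiently large $T$ gives an admissible pair. The next lemma is the simplest case of the Gras--Munnier criterion \cite[Chapter V]{Gr}.

\begin{lemm}\label{GM}
Let $(K,T)$ be admissible and let $\Sigma\supset T$ be finite. Let $S=\{\q_1,\dots,\q_d\}$ consist of primes outside $\Sigma$, not dividing $p$, that split completely in $K(\mu_p,\sqrt[p]{E_\Sigma})$. For each $i$ there is a character $\chi_i$ ramified exactly at $\q_i$ and split at $\Sigma$. Every character unramified outside $S$ and split at $T$ is a linear combination of the $\chi_i$, and so is split at $\Sigma$.
\end{lemm}

\begin{proof}
As $p\nmid|\Cl_\Sigma|$, the $\Sigma$-ray class group modulo $\q_i$ has the same $p$-part as the cokernel of $E_\Sigma\to(\mathcal O_K/\q_i)^\times$. By the splitting hypothesis, this cokernel has a quotient of order $p$, which defines $\chi_i$. Tame inertia is procyclic, so a character as in the last assertion becomes unramified after subtracting a combination of the $\chi_i$. It then factors through $\Cl_T$ and vanishes.
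\end{proof}

\begin{lemm}\label{up}
Let $(K,T)$ be admissible. If $F/K$ is cyclic of degree $p$, split at $T$ and ramified at exactly one prime $\q$, then $(F,T_F)$ is admissible.
\end{lemm}

\begin{proof}
The conditions on roots of unity hold because $[F:K]=p$. Let $H$ be the maximal abelian unramified $p$-extension of $F$ split at $T_F$. It is Galois over $K$; put $P=\Gal(H/K)$. An inertia group $I\subset P$ at $\q$ has order $p$. Since $p\nmid|\Cl_T|$, no subgroup of index $p$ of $P$ contains $I$. Hence $P=I$ and $H=F$.
\end{proof}

\subsection{The Golod--Shafarevich criterion}

We use the following standard form; see \cite{Ma} or \cite[Chapter X]{NSW}.

\begin{theo}\label{GS}
Let $T$ be a finite set of primes of $K$, where $\mu_p\not\subset K$. If
$$d_p\Cl_T\geq2+2\sqrt{r_1+r_2+|T|},$$
then the maximal unramified pro-$p$ extension of $K$ split at $T$ is infinite.
\end{theo}

\section{Proof of the results}

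\subsection{A key Proposition}

\begin{prop}\label{key}
Let $(K,T)$ be admissible, put $s=\dim\V(K)$, and let $d\geq1$ satisfy
$$(d-1)(s+1)\leq r_2.$$
There is a set $S=\{\q_1,\dots,\q_d\}$ of primes outside $T$, not dividing $p$, such that:
\begin{enumerate}
\item[$(i)$] for each $i$, some character $\chi_i$ is ramified exactly at $\q_i$ and split at $T$;
\item[$(ii)$] for every finite Galois $p$-extension $F/K$ unramified outside $S$ and split at $T$, one has $\V(F)=\V^S(F)=\V(K)$ and $\delta(F)=\delta(K)$.
\end{enumerate}
\end{prop}

Note that $d=1$ is always allowed.

\begin{proof}
In cochain computations we write $\mu_p$ additively, with a fixed generator $\zeta$, and $\partial f(g,h)=gf(h)-f(gh)+f(g)$. The symbols $\delta_{ij}$ are Kronecker deltas.

\medskip

a) \underline{The governing fields.}
Let $x_1,\dots,x_s\in K^\times$ represent a basis of $\V(K)$. Choose roots $\rho_a=\sqrt[p]{x_a}$, and let $\xi_a(g)=g(\rho_a)/\rho_a$ be the Kummer cocycles. By Lemma \ref{dim}, $\dim\Psi(K)\geq d(s+1)$. So we can choose linearly independent characters
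$$\psi_{j,b}\in\Psi(K),\qquad 1\leq j\leq d,\quad 0\leq b\leq s.$$

The class of $\psi_{j,b}\cup\xi_a$ in $H^2(K,\mu_p)$ is everywhere locally trivial. Indeed, at $v\nmid p$ both factors are unramified, and at $v|p$ the character $\psi_{j,b}$ vanishes on $x_a\in\mu(K_v)K_v^{\times p}$. By the Hasse principle for the Brauer group, there are continuous cochains $c_{j,b,a}:G_K\to\mu_p$ with
$$\partial c_{j,b,a}=\psi_{j,b}\cup\xi_a,\qquad 1\leq j\leq d,\quad 1\leq a,b\leq s.$$

Let $N/K$ be a finite Galois extension containing $\mu_p$ such that all the functions $\psi_{j,b}$, $\xi_a$, $c_{j,b,a}$ factor through $\Gal(N/K)$. Let $\Sigma$ consist of $T$, the primes above $p$, and the primes ramified in $N$. Put
$$K'=K(\mu_p),\qquad M=K'(\sqrt[p]{E_\Sigma}).$$
As $p\nmid|\Cl_\Sigma|$, each $x_a$ lies in $E_\Sigma K^{\times p}$. So each $\xi_a$ vanishes on $G_M$.

\medskip

b) \underline{The choice of $S$.}
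Let $A/K'$ be the extension cut out by the $\psi_{j,b}$. The group $\Gal(K'/K)$ acts trivially on $\Gal(A/K')$, and acts on $\Gal(M/K')$ by the cyclotomic character, which is nontrivial. Hence $A\cap M=K'$. Since $p\nmid[K':K]$, the $\psi_{j,b}$ remain independent on $G_{K'}$, and so do the $\xi_a$. We can therefore choose
\begin{enumerate}
\item[$-$] $h_{j,b}\in G_M$ on which $\psi_{j,b}$ takes the value $1$ and all the other $\psi_{j',b'}$ vanish;
\item[$-$] $g_a\in G_A$ on which $\xi_a$ takes the value $\zeta$ and all the other $\xi_{a'}$ vanish.
\end{enumerate}

Write $c$, $\psi$, $\xi$ for $c_{j,b,a}$, $\psi_{j,b}$, $\xi_a$. For $g,h\in G_{K'}$ we have
\begin{equation}\label{heis}
c(gh)=c(g)+c(h)-\psi(g)\xi(h).
\end{equation}
Applying this to $gh=[g,h]hg$ gives $c([g,h])=\psi(h)\xi(g)-\psi(g)\xi(h)$. Thus, for $b\geq1$, the cochain $c_{j,b,a}$ takes the value $\zeta$ on $[g_a,h_{j,b}]$, and all the other $c_{j',b',a'}$ vanish there. These commutators lie in $G_{AM}$. By (\ref{heis}), $c(gn)=c(g)+c(n)$ for $g\in G_{K'}$ and $n\in G_{AM}$. Multiplying $h_{i,0}$ by a suitable product of commutators, we obtain $\sigma_i\in G_M$ such that, for all $j$ and all $a,b\geq1$,
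\begin{equation}\label{frob}
\psi_{j,0}(\sigma_i)=\delta_{ij},\qquad \psi_{j,b}(\sigma_i)=0,\qquad c_{j,b,a}(\sigma_i)=\delta_{ij}\delta_{ab}\,\zeta.
\end{equation}

By Chebotarev's theorem there are distinct primes $\q_1,\dots,\q_d\notin\Sigma$, and decomposition groups $D_{\q_i}\subset G_K$, whose Frobenius elements in $\Gal(NM/K)$ are the images of the $\sigma_i$. Let $S$ be the set of these primes. They split completely in $M$, so Lemma \ref{GM} gives $(i)$.

\medskip

c) \underline{One has $\V^S(K)=\V(K)$.}
Let $x\in\V^S(K)$, and apply the reciprocity law to $x$ and $\psi_{j,0}$. The local terms outside $S$ vanish, by the definitions of $\V^S(K)$ and $\Psi(K)$. By (\ref{frob}), what remains is $v_{\q_j}(x)\equiv0\pmod p$. As $j$ is arbitrary, $x\in\V(K)$.

\medskip

d) \underline{A cochain attached to a new class.}
Let $F$ be as in $(ii)$ and put $G=\Gal(F/K)$. By c) and Lemma \ref{descent}, $\V^S(F)^G=\V(K)$. Suppose that $\V^S(F)\neq\V(K)$. The $p$-group $G$ fixes a nonzero element of $\V^S(F)/\V(K)$; let $y\in F^\times$ represent it. Then $g\mapsto g(y)/y$ defines a homomorphism $G\to\V(K)$. It is nonzero, because the class of $y$ is not in $\V^S(F)^G$. So there are characters $\theta_1,\dots,\theta_s$ of $G$, not all zero, such that
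$$g(y)=y\,u_g^p\prod_a x_a^{t_a(g)}\qquad(g\in G_K).$$
Here $t_a(g)\in\{0,\dots,p-1\}$ lifts $\theta_a(g)$, and $u_g\in F^\times$ is unique because $\mu_p\not\subset F$. By Lemma \ref{GM}, each $\theta_a$ is split at $\Sigma$.

Choose $\eta=\sqrt[p]{y}$ and put
$$\alpha(g)=u_g\prod_a\rho_a^{t_a(g)},\qquad \beta(g)=\frac{g(\eta)}{\eta\,\alpha(g)}\in\mu_p.$$
On $G_F$ one has $\alpha=1$, so $\beta$ restricts to the Kummer cocycle of $y$. In multiplicative notation, the inverse of $\partial\beta(g,h)$ is
$$\frac{g(\alpha(h))\,\alpha(g)}{\alpha(gh)}=\prod_a\xi_a(g)^{t_a(h)}\cdot\left(\frac{g(u_h)u_g}{u_{gh}}\prod_a x_a^{(t_a(g)+t_a(h)-t_a(gh))/p}\right).$$
The factor in parentheses lies in $F^\times$. It is also a quotient of two elements of $\mu_p$, so it equals $1$. In additive notation, we have shown that
\begin{equation}\label{beta}
\partial\beta=-\sum_a\xi_a\cup\theta_a.
\end{equation}

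If $v\notin S$ and $v\nmid p$, then $I_v\subset G_F$ and the valuations of $y$ above $v$ are divisible by $p$. So $\beta$ vanishes on $I_v$. By (\ref{beta}), $\beta(g\tau)=\beta(g)$ for $\tau\in I_v$. Thus the restriction of $\beta$ to $D_v$ factors through $D_v/I_v$.

\medskip

e) \underline{Reciprocity.}
Fix $j\in\{1,\dots,d\}$ and $b\in\{1,\dots,s\}$, and put
\begin{equation}\label{cocycle}
z=\psi_{j,b}\cup\beta-\sum_a c_{j,b,a}\cup\theta_a.
\end{equation}
By (\ref{beta}), $\partial z=-\psi_{j,b}\cup\partial\beta-\sum_a\psi_{j,b}\cup\xi_a\cup\theta_a=0$. So $z$ defines a class in $H^2(K,\mu_p)$, and the sum of its local invariants is zero. The archimedean invariants vanish since $p$ is odd. We compute the others.

\smallskip

$\bullet$ Let $v\notin\Sigma\cup S$. On $D_v$, all the cochains in (\ref{cocycle}) factor through $D_v/I_v\simeq\widehat\Z$. The invariant is zero.

$\bullet$ Let $v\in\Sigma$. The $\theta_a$ vanish on $D_v$. So on $D_v$ the cochain $\beta$ is a cocycle, and $z=\psi_{j,b}\cup\beta$. If $v\nmid p$, both factors are unramified. If $v|p$, the class of $\beta$ in $K_v^\times/K_v^{\times p}$ maps to that of $y$ in $F_w^\times/F_w^{\times p}$, where $w$ is the prime determined by $D_v$. By Lemma \ref{descent}$(i)$ this class comes from $\mu(K_v)$, on which $\psi_{j,b}$ vanishes. In both cases the invariant is zero.

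$\bullet$ Let $v=\q_i$. Then $D_v\subset G_M$, and $\psi_{j,b}$ vanishes on $D_v$ by (\ref{frob}). By (\ref{heis}), each $c_{j,b,a}$ restricts to an unramified homomorphism $D_v\to\mu_p$. By (\ref{frob}), it is nonzero exactly when $i=j$ and $a=b$. So $z$ vanishes on $D_{\q_i}$ for $i\neq j$, and $z=-c_{j,b,b}\cup\theta_b$ on $D_{\q_j}$.

\smallskip

It follows that $c_{j,b,b}\cup\theta_b$ is trivial at $\q_j$. At this prime, $c_{j,b,b}$ is the Kummer class of a generator of $U_{\q_j}/U_{\q_j}^p$. Hence $\theta_b$ vanishes on $U_{\q_j}$, that is, $\theta_b$ is unramified at $\q_j$.

This holds for all $j$ and $b$. So every $\theta_b$ is everywhere unramified and split at $T$, and vanishes by admissibility. This contradicts d). Therefore $\V^S(F)=\V(K)$. Since $\V(K)\subset\V(F)\subset\V^S(F)$, Lemma \ref{defect} completes the proof of $(ii)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

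We may assume that $k$ has a complex place. Indeed, if $k$ is totally real, take a prime number $\ell$ not dividing $2p\,{\rm disc}(k)$ and replace $k$ by $k(\sqrt{-\ell})$. This quadratic extension is ramified at $\ell$, so it does not contain $\mu_p$. It has the same defect as $k$, since $E_k$ has finite index in its unit group.

Choose $T$ such that $(k,T)$ is admissible. Under the additional hypotheses of the theorem, choose $T=\emptyset$. Put
$$s=\dim\V(k),\qquad e=r_1(k)+r_2(k)+|T|.$$

Apply Proposition \ref{key} with $d=1$, pass to the field cut out by $\chi_1$, and repeat. Lemma \ref{up} allows the repetition. We obtain a chain $k=k_0\subset k_1\subset\cdots$ of cyclic extensions of degree $p$, split at $T$, such that $(k_n,T_{k_n})$ is admissible and
$$\dim\V(k_n)=s,\qquad \delta(k_n)=\delta(k),\qquad r_2(k_n)=p^nr_2(k).$$
For every large $n$ there is an integer $d$ with
\begin{equation}\label{window}
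2+2\sqrt{e\,p^{n+1}}\ \leq\ d-1\ \leq\ \frac{p^n\,r_2(k)}{s+1}.
\end{equation}

Apply Proposition \ref{key} to $k_n$ with this $d$, and let $K/k_n$ be cut out by $\chi_1+\cdots+\chi_d$. In the extension of $k_n$ cut out by all the $\chi_i$, each $\q_i$ has ramification index $p$, and $\q_i$ is already ramified in $K$. So this extension is unramified over $K$ and split at $T_K$, with group $\fq_p^{d-1}$. Also $r_1(K)+r_2(K)+|T_K|=e\,p^{n+1}$. By (\ref{window}) and Theorem \ref{GS}, the maximal unramified pro-$p$ extension $L/K$ split at $T_K$ is infinite. When $T=\emptyset$, it is the Hilbert $p$-class field tower of $K$.

By maximality, $L/k_n$ is Galois. It is a pro-$p$ extension, unramified outside $S$ and split at $T_{k_n}$. A number field $F$ with $k\subset F\subset L$ lies in a finite Galois subextension $F'/k_n$ of $L$, and Proposition \ref{key} gives
$$\delta(k)\leq\delta(F)\leq\delta(F')=\delta(k_n)=\delta(k).$$
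Varying $n$ gives infinitely many fields $K$. \qed

\subsection{Proof of Theorem \ref{real}}

Choose $T$ with $(k,T)$ admissible, and define $s$ and $e$ as in \S\ref{proofmain}. The construction of the chain $(k_n)$ uses only $d=1$, so it applies to the totally real field $k$ itself. Let $d$ be the least integer satisfying the left inequality of (\ref{window}). Let $S$ be any set of $d$ primes of $k_n$ as in Lemma \ref{GM}, with $\Sigma=T_{k_n}$. Define $K$ and $L$ as in \S\ref{proofmain}. Then $L/K$ is infinite and unramified, and $L$ is totally real.

Let $K\subset F\subset F'\subset L$, with $F'/k_n$ finite Galois of group $G$. By Lemma \ref{descent}, $\V^S(F')^G=\V^S(k_n)$, which has dimension at most $s+d$. The injective hull of the trivial $\fq_p[G]$-module is $\fq_p[G]$, so $\V^S(F')$ embeds in $\fq_p[G]^{s+d}$. Taking invariants under $\Gal(F'/F)$, and using Lemmas \ref{descent} and \ref{defect}, we get
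$$\delta(F)\leq\dim\V^S(F)\leq(s+d)[F:k_n]\leq\frac{s+d}{p^n}\,[F:\Q].$$
Since $d=O(p^{n/2})$, the factor $(s+d)/p^n$ is at most $\varepsilon$ for large $n$. \qed

\section{Examples}

The inequalities (\ref{window}) determine a degree $[K:k]=p^{n+1}$ for which the construction works. In the first two examples $k$ has class number $1$ and is unramified at $p$, so $T=\emptyset$.

\begin{Example}
Let $k=\Q(\sqrt{-1})$. Here $s=0$ and $e=r_2=1$. Condition (\ref{window}) can be met with $n=2$ for $p\geq5$, and with $n=3$ for $p=3$. So there is a field of degree $2p^3$ (degree $162$ if $p=3$) whose Hilbert $p$-class field tower is infinite and satisfies Leopoldt's conjecture at $p$ in every layer. This is the $p$-rational case, in which steps d) and e) of Proposition \ref{key} are not needed beyond Lemma \ref{descent}.
\end{Example}

\begin{Example}
Let $k=\Q(\zeta_8)$ and $p=13$. The unit $u=1+\sqrt2$ generates $E_k/E_k^{13}$, and $u^7=239+169\sqrt2$. As $239^2\equiv-1\pmod{169}$, we have $u^{28}\equiv1\pmod{13^2}$. Hence $u$ is a $13$th power in every completion above $13$. So $s=1$ and $k$ is not $13$-rational, although $\delta(k)=0$.

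Here $e=r_2=2$, and (\ref{window}) holds with $n=2$ and $d=136$. We obtain an extension $K$ of $\Q(\zeta_8)$ with $[K:\Q]=4\cdot13^3$, whose Hilbert $13$-class field tower is infinite and satisfies Leopoldt's conjecture at $13$ in every layer. In each layer $F$ that is Galois over $k_2$, the group $\V(F)$ is still the line spanned by $1+\sqrt2$.
\end{Example}

\begin{Example}
Let $p$ be irregular and $k=\Q(\zeta_p)^+$. This field is not $p$-rational, but $\delta(k)=0$ by Brumer's theorem. By Corollary \ref{coro}, it lies in an infinite tower of bounded root discriminant in which Leopoldt's conjecture at $p$ holds throughout.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.

\bibitem{Fu} T. Fukuda, \emph{Remarks on $\Z_p$-extensions of number fields}, Proc. Japan Acad. Ser. A 70 (1994), 264--266.

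\bibitem{Gr} G. Gras, \emph{Class Field Theory: From Theory to Practice}, Springer, 2003.

\bibitem{GJ} G. Gras, J.-F. Jaulent, \emph{Sur les corps de nombres r\'eguliers}, Math. Z. 202 (1989), 343--365.

\bibitem{HMR1} F. Hajir, C. Maire, R. Ramakrishna, \emph{On the Shafarevich group of restricted ramification extensions of number fields in the tame case}, Indiana Univ. Math. J. 70 (2021).

\bibitem{HMR2} F. Hajir, C. Maire, R. Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory 18 (2024).

\bibitem{Ma} C. Maire, \emph{Finitude de tours et $p$-tours $T$-ramifi\'ees mod\'er\'ees, $S$-d\'ecompos\'ees}, J. Th\'eor. Nombres Bordeaux 8 (1996), 47--73.

\bibitem{Mi} H. Miki, \emph{On the Leopoldt conjecture on the $p$-adic regulators}, J. Number Theory 26 (1987), 117--128.

\bibitem{MS} A. Morgan, A. Smith, \emph{The Cassels--Tate pairing for finite Galois modules}, arXiv:2103.08530.

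\bibitem{MN} A. Movahhedi, T. Nguyen Quang Do, \emph{Sur l'arithm\'etique des corps de nombres $p$-rationnels}, S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Progr. Math. 81, Birkh\"auser, 1990, 155--200.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of Number Fields}, second edition, Springer, 2008.

\bibitem{Oz} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. 183 (2011), 649--680.

\bibitem{Wa} M. Waldschmidt, \emph{A lower bound for the $p$-adic rank of the units of an algebraic number field}, Topics in Classical Number Theory (Budapest, 1981), North-Holland, 1984, 1617--1650.

\end{thebibliography}

\end{document}
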